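\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{announce}[2]
  {\par\medskip\noindent\textbf{\ref{#2}. #1.}\ \itshape}{\par\medskip}

\newcommand{\MM}{\mathrm{MM}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\sub}{\subseteq}
\newcommand{\restr}{\mathord{\restriction}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Mutual stationarity and Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
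  We show that $\MM$ does not decide mutual stationarity in cofinality
  $\omega_1$ at the $\aleph_n$'s, and that this principle fails in the
  standard model of $\MM$. The counterexample needs no fine structure: it
  appears once infinitely many measurable cardinals are collapsed. Behind it
  is a ZFC restriction on the cofinalities that an elementary substructure can
  have at consecutive cardinals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho_0<\rho_1<\cdots$ be regular cardinals with supremum $\lambda$. Sets
$S_n\sub\rho_n$ are \emph{mutually stationary} if every algebra on $\lambda$
has a subalgebra $N$ such that $\sup(N\cap\rho_n)\in S_n$ whenever
$\rho_n\in N$. We write $\MS(\omega_k)$ for the statement that any stationary
sets $S_n\sub\omega_n\cap\cof(\omega_k)$ $(k<n<\omega)$ are mutually
stationary. Our main results are the following.

\begin{announce}{Theorem}{mmthm}
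  If there is a supercompact cardinal, then there is a forcing extension in
  which $\MM^{++}$ holds and $\MS(\omega_1)$ fails.
\end{announce}

In fact $\MS(\omega_1)$ fails in the original model of Foreman, Magidor and
Shelah (Remark~\ref{standard}). Section~\ref{restore} provides the other half
of an independence result:

\begin{announce}{Theorem}{posthm}
  If $\MM$ holds and there are infinitely many supercompact cardinals, then
  some $\omega_2$-directed-closed forcing makes $\MM$ and $\MS(\omega_1)$ hold
  together.
\end{announce}

The failure has little to do with the details of the iteration for $\MM$. In
Section~\ref{collapse} we obtain it from a single small forcing:

\begin{announce}{Theorem}{colthm}
  Let $\sigma$ be the supremum of an increasing $\omega$-sequence of
  measurable cardinals and let $1\le k<\omega$. Then
  $\Col(\omega_k,2^\sigma)$ forces that $\MS(\omega_k)$ fails.
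\end{announce}

So no large cardinal axiom that is preserved by small forcing implies
$\MS(\omega_k)$. Theorems~\ref{mmthm} and~\ref{colthm} both come from
Theorem~\ref{mainthm}, whose simplest case involves no forcing:

\begin{announce}{Corollary}{zfccor}
  If $\sigma_0<\sigma_1<\cdots$ are measurable cardinals below a cardinal
  $\nu$, then the sets $\nu^{+n+1}\cap\cof(\sigma_n)$ $(n<\omega)$ are not
  mutually stationary.
\end{announce}

These results should be read against what was known about $\MS$. Foreman and
Magidor, who introduced the notion, proved:

\begin{thm}[\cite{FM}]
  Any sequence of stationary sets of points of cofinality $\omega$ is mutually
  stationary. In $L$, $\MS(\omega_k)$ fails for every $k\ge1$.
\end{thm}

Their counterexample is defined from the fine structure of $L$, and it was
later extended to core models \cite{Schindler,KW}. In the opposite direction we
have

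\begin{thm}[Ben-Neria \cite{BenNeria}]
  Relative to infinitely many supercompact cardinals, it is consistent that
  $\MS(\omega_k)$ holds for all $k$.
\end{thm}

Sequences with varying cofinalities are studied in \cite{LiuShelah,CFM}. The
earlier counterexamples to $\MS(\omega_k)$ known to us all rest on inner model
theory, and so say nothing about models with supercompact cardinals or strong
forcing axioms. We know of no earlier method for forcing a counterexample.

There was some reason to expect a positive answer from $\MM$. The principle
$\MS(\omega_1)$ asks for substructures of size $\aleph_1$, and $\MM$ produces
such structures at every height. K\"onig and Yoshinobu \cite{KY} used Namba
forcing to show that $\MM$ excludes $\omega_1$-regressive
$\lambda$-Kurepa-trees for all uncountable regular $\lambda$, and deduced that
$\MM$ is sensitive to arbitrarily closed forcings. Theorem~\ref{mmthm} marks a
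limit to this influence. Our method also restricts Namba-type forcings
themselves: $\omega$ consecutive cardinals can never be given distinct
measurable cofinalities (Corollary~\ref{namba}).

A variant of the argument is given in Section~\ref{gaps}. It shows that $\MM$
is consistent with an algebra on $\aleph_\omega$ that has no infinite free
subset. This strengthens K\"onig's theorem \cite{Koenig} that $\MM$ is
consistent with $\aleph_\omega$ not being J\'onsson. (That $\aleph_\omega$ can
be J\'onsson is proved in \cite{Fernandes}.) In our model for this last result
$\aleph_\omega$ is not a strong limit, and we do not know whether that can be
avoided.

\smallskip
Our general references are \cite{Jech,Kanamori}. An \emph{algebra} is a set
with countably many finitary operations, and $\cl(A)$ is the subalgebra
generated by $A$. The class of ordinals of cofinality $\tau$ is $\cof(\tau)$. A
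poset is \emph{$\tau$-closed} if descending chains of length less than $\tau$
have lower bounds, and \emph{$\tau$-directed-closed} if directed sets of size
less than $\tau$ do. By $\cH$ we always mean a structure $(H(\chi),\in,<_\chi)$
with $\chi$ large and regular and $<_\chi$ a well-order, expanded by constants
for the objects under discussion. Skolem hulls are taken in $\cH$. If a final
segment of a sequence is not mutually stationary then neither is the sequence,
so it is enough to refute $\MS(\omega_k)$ on a final segment.

We use two results on $\MM$. First, if $\kappa$ is supercompact then there is a
semiproper $\kappa$-cc iteration of size $\kappa$ that forces $\kappa=\omega_2$
and $\MM$, and indeed $\MM^{++}$ \cite{FMS}. Being semiproper, it preserves
stationary subsets of $\omega_1$. Second, $\MM$ is preserved by
$\omega_2$-directed-closed forcing \cite{Larson}.

\section{Bounded sequences}\label{bounded}

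Fix an infinite cardinal $\nu$, and let $\rho_n=\nu^{+n+1}$ and
$\lambda=\sup_n\rho_n$. For each $y<\lambda$ choose an injection
$b_y:y\to|y|$. We define two operations on $\lambda$:
\begin{align*}
  b(y,\beta)&=b_y(\beta)\quad\text{if $\beta<y$, and $0$ otherwise},\\
  r(y,x,\beta)&=\otp\{\gamma<\min(\beta,y):b(y,\gamma)<x\}.
\end{align*}
They satisfy
\begin{equation}\label{bounds}
  y<\rho_{n+1}\ \Rightarrow\ b(y,\beta)<\rho_n,\qquad\qquad
  x<\rho_n\ \Rightarrow\ r(y,x,\beta)<\rho_n .
\end{equation}
Until Section~\ref{gaps}, $\cl$ refers to the algebra $(\lambda,b,r)$, and a
\emph{term} is a composition of $b$, $r$ and projections. There are countably
many terms.

The next lemma is the source of all our counterexamples. Its proof uses only
(\ref{bounds}) and the formula for $r$. So it remains true in every outer
model, whether or not the $\rho_n$ are cardinals there.

\begin{lemma}\label{descent}
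  There are no ordinals $x_n,y_n<\rho_n$ $(n<\omega)$ such that for all $n$,
  writing $Z_n=\{x_m,y_m:m>n\}$,
  \begin{enumerate}
  \item $\cl(Z_n)\cap\rho_n\sub x_n$, and
  \item $\cl(Z_n\cup\{x_n\})\cap\rho_n\sub y_n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that there are, and put $T_n=\cl(Z_n\cup\{x_n\})\cap\rho_n$. Note
  that $T_{n+1}\cup\{y_{n+1}\}\sub\cl(Z_n)$.

  Let $\beta\in T_{n+1}$. Then $\beta<y_{n+1}$ by (2). The ordinal
  $b(y_{n+1},\beta)$ lies in $\cl(Z_n)\cap\rho_n$, so it is below $x_n$ by (1).
  By the definition of $r$, it follows that the map
  \[
    \beta\longmapsto r(y_{n+1},x_n,\beta)
  \]
  is strictly increasing on $T_{n+1}\cup\{y_{n+1}\}$. Its values are in
  $\cl(Z_n\cup\{x_n\})$ and below $\rho_n$, hence in $T_n$. Therefore
  $\otp(T_{n+1})+1\le\otp(T_n)$ for all $n$, which is impossible.
\end{proof}

\section{Measurable cofinalities}\label{measurable}

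In this section $W$ is a generic extension of $V$, possibly $V$ itself. The
objects $\rho_n$, $b$, $r$ are those of Section~\ref{bounded}, computed in $V$
or in an inner model of $V$.

\begin{definition}
  Let $\sigma>\omega_1$ be regular in $V$. We say that $W$ \emph{respects}
  $\sigma$ if
  \begin{enumerate}
  \item[(R1)] every stationary subset of $\sigma\cap\cof(\omega)$ in $V$ is
    stationary in $W$, and
  \item[(R2)] every countable subset of $\mathcal P(\sigma)^V$ in $W$ is
    contained in a set of $V$ that has size less than $\sigma$ in $V$.
  \end{enumerate}
  Now let $\tau_1\le\dots\le\tau_k$ be regular uncountable cardinals of $V$,
  and let $B\in V$ be a set of strictly increasing tuples in
  $\tau_1\times\dots\times\tau_k$. We call $B$ \emph{thin} if in $V$ there are
  clubs $C_i\sub\tau_i$ such that $B$ is disjoint from
  $\prod_i(C_i\cap\cof(\omega))$.
\end{definition}

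Clause (R2) implies that $\sigma$ has uncountable cofinality in $W$. It also
implies that if $F\in V$ is a $\sigma$-complete filter on $\sigma$, then any
countably many members of $F$, chosen in $W$, contain a common member of $F$.

The selection argument below is of the kind used to obtain free sets from
measurable cardinals; compare \cite{Shelah}. We need Rowbottom's theorem: if
$U$ is a normal measure on $\sigma$, then every coloring of $[\sigma]^k$ with
fewer than $\sigma$ colors has a homogeneous set in $U$.

\begin{lemma}\label{select}
  Work in $W$. Let $\langle\sigma_n:n<\omega\rangle$ be a finite-to-one
  sequence of measurable cardinals of $V$, each respected by $W$. For each $n$
  let $e_n\in V$ be a strictly increasing map from $\sigma_n$ into $\rho_n$,
  with supremum $\delta_n\le\rho_n$. Then there are a $k$-ary term $t$ and
  numbers $n,m_1,\dots,m_k$ with $\sigma_{m_1}\le\dots\le\sigma_{m_k}$ such
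  that the set $B(t,\vec m,n)$ of strictly increasing
  $\vec\zeta\in\prod_i\sigma_{m_i}$ with
  \[
    \delta_n\le t(e_{m_1}(\zeta_1),\dots,e_{m_k}(\zeta_k))<\rho_n
  \]
  is not thin.
\end{lemma}
\begin{proof}
  Each $B(t,\vec m,n)$ belongs to $V$. Suppose that all of them are thin, and
  choose witnessing clubs. We will produce a sequence forbidden by
  Lemma~\ref{descent}.

  Let $\Sigma=\{\sigma_n:n<\omega\}$ and $\sigma\in\Sigma$. By (R2) there is a
  club $C_\sigma\in V$ contained in all the chosen clubs of $\sigma$, and we
  may take it to lie above all smaller members of $\Sigma$. Let $H_\sigma$ be
  the set of points of $C_\sigma$ with cofinality $\omega$ in $V$. Let
  $U_\sigma\in V$ be the image of a normal measure on $\sigma$ under the
  increasing enumeration of $H_\sigma$. Rowbottom's theorem applies to
  $U_\sigma$.

  We index the ordinals to be chosen by $\omega\times2$, with $(n,0)$ standing
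  for $x_n$ and $(n,1)$ for $y_n$. For $u=(n,i)$ write $\sigma_u,e_u,\rho_u$
  for $\sigma_n,e_n,\rho_n$. Say that $(n,j)$ \emph{watches} $(m,i)$ if $m>n$,
  or if $m=n$ and $i<j$. Put $u\prec v$ if $\sigma_u<\sigma_v$, or if
  $\sigma_u=\sigma_v$ and $v$ watches $u$. Since $\langle\sigma_n\rangle$ is
  finite-to-one, $\prec$ is a well-order. By its definition,
  \begin{equation}\label{watch}
    \text{if $v$ watches $u$ and $\sigma_u\le\sigma_v$, then $u\prec v$.}
  \end{equation}

  A \emph{task for $v$} consists of a $k$-ary term $t$ and indices
  $u_1\prec\dots\prec u_k$ watched by $v$. Given such a task and a strictly
  increasing $\vec\zeta\in\prod_iH_{\sigma_{u_i}}$, let
  \[
    \alpha=t(e_{u_1}(\zeta_1),\dots,e_{u_k}(\zeta_k)).
  \]
  If $\alpha<\rho_v$, let $G(\vec\zeta)$ be the least $\zeta<\sigma_v$ with
  $\alpha<e_v(\zeta)$. This exists because $\vec\zeta$ avoids the
  corresponding set $B(t,\vec m,n)$. If $\alpha\ge\rho_v$, let
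  $G(\vec\zeta)=0$. Thus $G$ is a function in $V$ with values in $\sigma_v$.

  We claim that there are sets in the measures $U_\sigma$ such that, on tuples
  from these sets, $G$ depends only on the coordinates $i$ with
  $\sigma_{u_i}\le\sigma_v$. To see this, work in $V$, let $\sigma$ be the
  largest $\sigma_{u_i}$, and suppose $\sigma>\sigma_v$. Color each increasing
  assignment from $H_\sigma$ to the coordinates with $\sigma_{u_i}=\sigma$ by
  the function of the remaining coordinates that it induces. A color is a
  function from a fixed set of size less than $\sigma$ into $\sigma_v$. As
  $\sigma$ is inaccessible, there are fewer than $\sigma$ colors. A homogeneous
  set in $U_\sigma$ eliminates these coordinates, and finitely many repetitions
  prove the claim.

  There are countably many tasks. So by (R2), for each $\sigma\in\Sigma$ there
  is $K_\sigma\in U_\sigma$ contained in $H_\sigma$ and in all the homogeneous
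  sets chosen for $\sigma$. Now choose $\zeta_v\in K_{\sigma_v}$ by recursion
  on $\prec$. Suppose that $\zeta_u$ is known for $u\prec v$. By (\ref{watch})
  and the claim, each task for $v$ determines a single ordinal below
  $\sigma_v$: the value of $G$ at any increasing tuple from the sets $K_\sigma$
  that has $\zeta_i=\zeta_{u_i}$ whenever $\sigma_{u_i}\le\sigma_v$. Take
  $\zeta_v$ above all these ordinals and above all earlier $\zeta_u$. This is
  possible because $\sigma_v$ has uncountable cofinality in $W$.

  Let $z_v=e_v(\zeta_v)$. Every element of
  $\cl\{z_u:v\text{ watches }u\}$ has the form $t(z_{u_1},\dots,z_{u_k})$ for
  some task for $v$. If it is below $\rho_v$, then it is below $z_v$, since
  $G(\zeta_{u_1},\dots,\zeta_{u_k})<\zeta_v$. Hence $x_n=z_{(n,0)}$ and
  $y_n=z_{(n,1)}$ contradict Lemma~\ref{descent}.
\end{proof}

Namba forcing changes the cofinality of a successor cardinal. The lemma shows
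that one pattern of such changes cannot be achieved by any forcing.

\begin{corollary}\label{namba}
  Let $\rho_n$ $(n<\omega)$ be consecutive successor cardinals of an inner
  model. If $\cf(\rho_n)$ is measurable for every $n$, then infinitely many of
  the $\rho_n$ have the same cofinality.
\end{corollary}
\begin{proof}
  Otherwise apply Lemma~\ref{select} with $W=V$, $\sigma_n=\cf(\rho_n)$ and
  $e_n$ cofinal in $\rho_n$. All the sets $B(t,\vec m,n)$ are then empty, a
  contradiction.
\end{proof}

To apply Lemma~\ref{select} to substructures in $W$ we use (R1). Call a set of
ordinals $E$ an \emph{$\omega$-club} in $\tau$ if it is unbounded in $\tau$ and
contains all its limit points below $\tau$ of cofinality $\omega$.

\begin{lemma}\label{thin}
  Suppose that $W$ respects $\tau_1\le\dots\le\tau_k$, and that $B\in V$ is a
  set of strictly increasing tuples in $\prod_i\tau_i$ which is not thin. If
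  $E_i\in W$ is an $\omega$-club in $\tau_i$ for each $i$, then $B$ meets
  $\prod_iE_i$.
\end{lemma}
\begin{proof}
  By induction on $k$. For $k=1$ this is (R1). For $k>1$, work in $V$, and let
  $T$ be the set of $\zeta\in\tau_1\cap\cof(\omega)$ such that the section
  \[
    B_\zeta=\{(\zeta_2,\dots,\zeta_k):(\zeta,\zeta_2,\dots,\zeta_k)\in B\}
  \]
  is not thin. For the other $\zeta\in\tau_1\cap\cof(\omega)$ choose clubs
  $C^\zeta_i$ $(2\le i\le k)$ witnessing thinness, and let $C_i\sub\tau_i$ be
  their diagonal intersection over $\zeta$. If a club $C_1$ were disjoint from
  $T$, then $C_1,\dots,C_k$ would witness that $B$ is thin. So $T$ is
  stationary. By (R1) there is $\zeta\in T\cap E_1$, and the induction
  hypothesis applies to $B_\zeta$.
\end{proof}

\begin{thm}\label{mainthm}
  Let $\langle\sigma_n:n<\omega\rangle\in W$ be a finite-to-one sequence of
  measurable cardinals of $V$, each respected by $W$. Let
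  $\nu\ge\sup_n\sigma_n$ be a cardinal of $V$, and suppose that each
  $\rho_n=(\nu^{+n+1})^V$ is a cardinal in $W$. Then the sets
  \[
    S_n=\{\delta<\rho_n:\cf^V(\delta)=\sigma_n\}\qquad(n<\omega)
  \]
  are not mutually stationary in $W$.
\end{thm}
\begin{proof}
  Work in $W$, where the $\rho_n$ are the first $\omega$ cardinals above $\nu$
  and hence regular. Let $\cH$ have constants for $\nu$, $b$ and $r$. Consider
  the algebra of all operations on $\lambda$ that are definable in $\cH$.
  Suppose that it has a subalgebra $N$ with
  $\delta_n=\sup(N\cap\rho_n)\in S_n$ for all $n$. Each $\rho_n$ is in $N$, and
  $\Hull(N)\cap\lambda=N$. By (R2), each $\delta_n$ has uncountable cofinality.

  Let $Y=\Hull(N\cup\nu)$. If $h$ is a Skolem function and $\vec a\in N$, then
  the supremum of the values $h(\vec a,\vec\xi)<\rho_n$ with $\vec\xi\in\nu$
  belongs to $N\cap\rho_n$. So $\sup(Y\cap\rho_n)=\delta_n$ and
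  $Y\cap\rho_n\sub\delta_n$.

  We check that $Y\cap\delta_n$ is an $\omega$-club in $\delta_n$. Suppose that
  $\gamma<\delta_n$ is a limit point of $Y$ with $\gamma\notin Y$, and let
  $\beta$ be the least ordinal of $Y$ above $\gamma$. Then $\beta$ is a limit
  ordinal. Let $\tau=\cf(\beta)$, and let $c\in Y$ be an increasing cofinal map
  from $\tau$ to $\beta$. By elementarity $c[Y\cap\tau]$ is cofinal in
  $\gamma$. If $\tau\le\nu$, then $\tau\sub Y$ and $\gamma=\beta$, which is
  false. So $\tau=\rho_m$ for some $m$, and
  $\cf(\gamma)=\cf(\delta_m)>\omega$.

  For each $n$ choose in $V$ an increasing continuous cofinal map
  $e_n:\sigma_n\to\delta_n$. Then $E_n=e_n^{-1}[Y]$ is an $\omega$-club in
  $\sigma_n$. Since $Y$ is closed under terms and $Y\cap\rho_n\sub\delta_n$, no
  set $B(t,\vec m,n)$ meets $\prod_iE_{m_i}$. By Lemma~\ref{thin} all these
  sets are thin. This contradicts Lemma~\ref{select}.
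\end{proof}

Taking $W=V$, we obtain

\begin{corollary}\label{zfccor}
  If $\sigma_0<\sigma_1<\cdots$ are measurable cardinals below a cardinal
  $\nu$, then the sets $\nu^{+n+1}\cap\cof(\sigma_n)$ $(n<\omega)$ are not
  mutually stationary.
\end{corollary}

\section{Destroying mutual stationarity with a collapse}\label{collapse}

The sets in Corollary~\ref{zfccor} have different cofinalities. A collapse
makes these cofinalities equal, while Theorem~\ref{mainthm} continues to apply.

\begin{lemma}\label{respect}
  Let $\sigma>\omega_1$ be regular in $V$.
  \begin{enumerate}
  \item Every proper forcing extension of $V$ respects $\sigma$.
  \item Suppose that $V_1$ respects $\sigma$ and that $\mathcal P(\sigma)^V$
    has size $\aleph_1$ in $V_1$. If $W$ is a generic extension of $V_1$ that
    preserves stationary subsets of $\omega_1$, then $W$ respects $\sigma$.
  \end{enumerate}
\end{lemma}
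\begin{proof}
  Proper forcing preserves stationary subsets of $\sigma\cap\cof(\omega)$, and
  every countable set of ground model objects in the extension is covered by a
  countable set of the ground model. This gives (1).

  For (2), note that $\sigma$ has cofinality $\omega_1$ in $V_1$. An increasing
  continuous cofinal map from $\omega_1$ to $\sigma$ translates stationary
  subsets of $\sigma$ into stationary subsets of $\omega_1$. So (R1) passes to
  $W$. Next, enumerate $\mathcal P(\sigma)^V$ in type $\omega_1$ in $V_1$.
  Since $\omega_1$ is preserved, a countable subset of $\mathcal P(\sigma)^V$
  in $W$ lies in a proper initial segment of this enumeration. That segment is
  countable in $V_1$, where (R2) holds.
\end{proof}

\begin{thm}\label{colthm}
  Let $\sigma$ be the supremum of an increasing $\omega$-sequence of
  measurable cardinals and let $1\le k<\omega$. Then
  $\Col(\omega_k,2^\sigma)$ forces that $\MS(\omega_k)$ fails.
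\end{thm}
\begin{proof}
  Let $\langle\sigma_n\rangle$ be the sequence and $\nu=2^\sigma$. The forcing
  is $\omega_k$-closed and has size $\nu$. So in the extension
  $\rho_n=\omega_{k+n+1}$, and the sets $S_n$ of Theorem~\ref{mainthm} are
  stationary. Each $\sigma_n$ now has cofinality $\omega_k$, so
  $S_n\sub\cof(\omega_k)$. By Lemma~\ref{respect}(1) and
  Theorem~\ref{mainthm}, the $S_n$ are not mutually stationary.
\end{proof}

\section{Destroying mutual stationarity under MM}\label{mm}

The iteration for $\MM$ is not proper. It includes Namba forcings, which
destroy both clauses of our definition at the cardinals they singularize.
Lemma~\ref{respect}(2) says that they do no harm at a cardinal whose power set
has already been collapsed.

\begin{thm}\label{mmthm}
  If there is a supercompact cardinal, then there is a forcing extension in
  which $\MM^{++}$ holds and $\MS(\omega_1)$ fails.

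  Moreover, in this extension there are stationary sets
  $S^i_n\sub\omega_{n+3}\cap\cof(\omega_1)$ $(i,n<\omega)$, pairwise disjoint
  for fixed $n$, such that $\langle S_n^{f(n)}:n<\omega\rangle$ is not mutually
  stationary for any finite-to-one $f:\omega\to\omega$.
\end{thm}
\begin{proof}
  Let $\kappa$ be supercompact. Choose measurable cardinals
  $\sigma_0<\sigma_1<\cdots$ below $\kappa$, with supremum $\sigma$, and let
  $V_1$ be an extension by $\Col(\omega_1,\sigma)$. By the L\'evy--Solovay
  theorem $\kappa$ is supercompact in $V_1$. Let $W$ be an extension of $V_1$
  by the iteration of \cite{FMS}, so that $W$ satisfies $\MM^{++}$ and
  $\kappa=\omega_2$.

  Since $2^{\sigma_i}<\sigma$ in $V$, Lemma~\ref{respect} shows that $W$
  respects each $\sigma_i$. The two-step forcing has a dense subset of size
  $\kappa$. So $\rho_n=(\kappa^{+n+1})^V$ is $\omega_{n+3}$ in $W$, and the
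  sets
  \[
    S^i_n=\{\delta<\rho_n:\cf^V(\delta)=\sigma_i\}
  \]
  are stationary in $W$. Their elements have cofinality $\omega_1$ there. If
  $f\in W$ is finite-to-one, apply Theorem~\ref{mainthm} with $\nu=\kappa$ to
  the sequence $\langle\sigma_{f(n)}:n<\omega\rangle$.
\end{proof}

\begin{remark}\label{standard}
  The preliminary collapse can be omitted if the iteration $\mathbb P$ is
  guided by a Laver function, as usual. Take an embedding $j:V\to M$ with
  critical point $\kappa$, with $M$ closed under $2^\kappa$-sequences, such
  that stage $\kappa$ of $j(\mathbb P)$ begins with $\Col(\omega_1,2^\kappa)$.
  By reflection there are infinitely many measurable $\sigma<\kappa$ such that
  $\mathbb P\restr\sigma$ is $\sigma$-cc and stage $\sigma$ begins with
  $\Col(\omega_1,2^\sigma)$. A $\sigma$-cc extension followed by a proper one
  respects $\sigma$. The rest of $\mathbb P$ is semiproper, so the final model
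  respects $\sigma$ by Lemma~\ref{respect}(2). Hence the conclusion of
  Theorem~\ref{mmthm} holds in the standard model of $\MM$.
\end{remark}

After the collapse, no set forcing that preserves stationary subsets of
$\omega_1$ can make $\MS(\omega_1)$ indestructible:

\begin{corollary}\label{sensitive}
  Let $\sigma$ be as in Theorem~\ref{colthm}, and let $W$ be a generic
  extension of $V^{\Col(\omega_1,\sigma)}$ that preserves stationary subsets of
  $\omega_1$. Then for every $k\ge2$, some $\omega_k$-directed-closed forcing
  in $W$ forces that $\MS(\omega_1)$ fails.
\end{corollary}
\begin{proof}
  Let $\mu$ be larger than $\omega_k^W$ and than the forcing from $V$ to $W$.
  Put $\nu=(2^\mu)^V$ and force over $W$ with $\Col(\omega_k,\nu)$. The whole
  forcing over $V$ has a dense subset of size $\nu$. So
  $(\nu^{+n+1})^V$ becomes $\omega_{k+n+1}$, and the sets $S_n$ of
  Theorem~\ref{mainthm} stay stationary. They consist of points of cofinality
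  $\omega_1$, and Lemma~\ref{respect} shows that the theorem applies.
\end{proof}

\section{Restoring mutual stationarity under MM}\label{restore}

This section adapts the end-extension method of Ben-Neria \cite{BenNeria} to
models of $\MM$. We give the argument in a form that does not use CH.

Call $M\prec\cH$ \emph{approachable} if it is the union of an increasing
continuous chain $\langle M_\xi:\xi<\omega_1\rangle$ of countable sets, all of
whose proper initial segments belong to $M$. Such an $M$ contains $\omega_1$.

\begin{definition}
  Let $n\ge3$ and $S\sub\omega_n$. A \emph{system for $S$} is an
  $\omega_2$-closed poset $\mathbb Q$ together with proper
  $\omega_n$-complete filters $\cU_q$ $(q\in\mathbb Q)$ on $\omega_n$ such that
  \begin{enumerate}
  \item each $\cU_q$ contains $S$ and all clubs;
  \item if $q'\le q$ then $\cU_{q'}\supseteq\cU_q$;
  \item for each $F:\omega_n\to\omega_{n-1}$ there is a dense set of $q$ such
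    that $F$ is constant on a member of $\cU_q$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{endext}
  Assume $2^{\aleph_0}\le\aleph_2$ and $n\ge3$. Let $M$ be approachable, and
  suppose that $M$ contains a set $S\sub\omega_n\cap\cof(\omega_1)$ and a
  system for $S$. Then there is an approachable $N\supseteq M$ with
  $N\cap\omega_{n-1}=M\cap\omega_{n-1}$ and $\sup(N\cap\omega_n)\in S$.
\end{lemma}
\begin{proof}
  Define a descending sequence $\langle p_\xi:\xi<\omega_1\rangle$ in
  $\mathbb Q$, always taking the $<_\chi$-least possibility, so that
  $p_{\xi+1}$ lies in every dense open subset of $\mathbb Q$ that belongs to
  $M_\xi$. Each $p_\xi$ is definable from an initial segment of the chain, so
  $p_\xi\in M$. Let $q$ be a lower bound. As $|M|=\aleph_1$, there is
  $\delta\in\bigcap(M\cap\cU_q)$. Then $\delta\in S$, and $\delta$ lies in
  every club of $\omega_n$ in $M$. If $F:\omega_n\to\omega_{n-1}$ is in $M$,
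  then by (3) there are $\xi$ and $\gamma$ with
  $F^{-1}\{\gamma\}\in\cU_{p_\xi}$. This $\gamma$ is in $M$, so
  $F(\delta)=\gamma\in M$.

  Fix in $M$ a sequence of increasing cofinal maps
  $c_\alpha:\omega_1\to\alpha$ $(\alpha\in S)$. Let $N_\xi$ be the set of all
  $g(c_\delta\restr\eta)$, where $\eta<\xi$ and $g\in M_\xi$ is a function with
  domain ${}^{<\omega_1}\omega_n$. Let $N=\bigcup_{\xi<\omega_1}N_\xi$. Then
  $M\sub N$, and $N\prec\cH$ by the Tarski--Vaught test. The sequence
  $\langle N_\eta:\eta\le\xi\rangle$ is definable from
  $\langle M_\eta:\eta\le\xi\rangle$ and $c_\delta\restr\xi$, so $N$ is
  approachable.

  Suppose $g(c_\delta\restr\eta)$ is an ordinal below $\omega_{n-1}$. Then it
  is $F(\delta)$ for some $F$ as above, so it lies in $M$. Hence
  $N\cap\omega_{n-1}=M\cap\omega_{n-1}$.

  Finally, $|\alpha|^{\aleph_0}<\omega_n$ for all $\alpha<\omega_n$. So for
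  each $g\in M$ there is a club in $M$ of ordinals $\beta<\omega_n$ such that
  $g[{}^{<\omega_1}\alpha]\cap\omega_n\sub\beta$ for all $\alpha<\beta$. As
  $\delta$ lies in these clubs, $N\cap\omega_n\sub\delta$. Since $N$ contains
  the range of $c_\delta$, we get $\sup(N\cap\omega_n)=\delta$.
\end{proof}

\begin{thm}\label{posthm}
  If $\MM$ holds and there are infinitely many supercompact cardinals, then
  some $\omega_2$-directed-closed forcing makes $\MM$ and $\MS(\omega_1)$ hold
  together.
\end{thm}
\begin{proof}
  Let $\kappa_2=\omega_2$, and let $\kappa_3<\kappa_4<\cdots$ be supercompact.
  Force with the full support iteration of the collapses
  $\Col(\kappa_{n-1},{<}\kappa_n)$ $(n\ge3)$, with generics $G_n$. The
  iteration is $\omega_2$-directed-closed, so the extension $W$ satisfies
  $\MM$, and in particular $2^{\aleph_0}=\aleph_2$. Also
  $\kappa_n=\omega_n^W$.

  We first show that in $W$ every stationary $S\sub\omega_n$ with $n\ge3$ has a
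  system. Let $V'$ be the extension by the $G_m$ with $m<n$, and let
  $V''=V'[G_n*G_{n+1}]$. The rest of the iteration is $\kappa_{n+1}$-closed. It
  adds no sequences of length $\kappa_n$, so it is enough to find a system in
  $V''$.

  The cardinal $\kappa_n$ is supercompact in $V'$. Let $j:V'\to M$ witness its
  $\kappa_{n+1}$-supercompactness. We use the absorption property of the L\'evy
  collapse \cite[\S14]{Cummings}: if $\mu$ is regular, $\tau>\mu$ is
  inaccessible and $\mathbb A$ is $\mu$-closed of size less than $\tau$, then
  $\Col(\mu,{<}\tau)$ is equivalent to $\mathbb A$ followed by a $\mu$-closed
  forcing. Thus a $\kappa_{n-1}$-closed forcing over $V''$ extends
  $G_n*G_{n+1}$ to a generic $G^*$ for $\Col(\kappa_{n-1},{<}j(\kappa_n))$, and
  $j$ lifts to a map $V'[G_n]\to M[G^*]$. In $M[G^*]$ the set $j[G_{n+1}]$ is
  directed and has size less than $j(\kappa_n)$, so it has a lower bound in
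  $j(\Col(\kappa_n,{<}\kappa_{n+1}))$. Forcing below this bound lifts $j$ to a
  map $V''\to M^*$.

  Let $\mathbb Q\in V''$ be the composition of these two forcings. It is
  $\omega_2$-closed, because $M[G^*]$ contains all $\omega_1$-sequences of its
  elements that exist after the first step. There are $\kappa_{n+1}$ clubs in
  $\kappa_n$ in $V''$, and the set of their $j$-images belongs to $M^*$. The
  intersection of these images is therefore a club of $j(\kappa_n)$ in $M^*$,
  and it meets $j(S)$. Let $\dot\alpha$ name an ordinal in both sets. Since the
  critical point of $j$ is $\kappa_n$, the filters
  \[
    \cU_q=\{A\sub\kappa_n:q\Vdash\dot\alpha\in j(A)\}
  \]
  form a system for $S$.

  Now work in $W$, with stationary sets $S_n\sub\omega_n\cap\cof(\omega_1)$
  $(n\ge2)$ and an algebra on $\aleph_\omega$. Start with an approachable model
  containing the algebra, the $S_n$ and systems for all $S_n$ with $n\ge3$.
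  Apply Lemma~\ref{endext} for $n=3,4,\dots$ in turn. The union $X$ of the
  resulting chain has size $\aleph_1$, and $\sup(X\cap\omega_n)\in S_n$ for all
  $n\ge3$. For club many $\alpha<\omega_2$ we have
  $\Hull(X\cup\alpha)\cap\omega_2=\alpha$. Choose such an $\alpha$ in $S_2$.
  Passing to $\Hull(X\cup\alpha)$ does not change the suprema below $\omega_n$
  for $n\ge3$, so $\Hull(X\cup\alpha)\cap\aleph_\omega$ is the required
  subalgebra.
\end{proof}

Theorems~\ref{mmthm} and~\ref{posthm} give

\begin{corollary}
  Relative to infinitely many supercompact cardinals, $\MS(\omega_1)$ is
  independent of $\mathrm{ZFC}+\MM$.
\end{corollary}

If the model of Theorem~\ref{posthm} is built over that of
Theorem~\ref{mmthm}, then Corollary~\ref{sensitive} applies to it. So
$\MS(\omega_1)$ can be sensitive to $\omega_k$-directed-closed forcing for
every $k$, although all these forcings with $k\ge2$ preserve $\MM$.

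\section{Larger gaps}\label{gaps}

Lemma~\ref{descent} needs consecutive cardinals. We now run the descent across
arbitrary gaps, under an extra hypothesis. A set $A$ in an algebra is
\emph{free} if $a\notin\cl(A\setminus\{a\})$ for all $a\in A$. A \emph{long
chain at $\omega_n$} is a sequence
$\langle f_\beta:\beta\le\aleph_\omega\rangle$ of functions from $\omega_n$ to
$\omega_n$ such that, whenever $\beta<\gamma$, we have
$f_\beta(x)<f_\gamma(x)$ for all large $x<\omega_n$.

\begin{thm}\label{freethm}
  Suppose that there is a long chain at $\omega_n$ for all large $n$. Then
  there is an algebra on $\aleph_\omega$ with no infinite strictly descending
  sequence of subalgebras. In particular this algebra has no infinite free
  subset, and $\aleph_\omega$ is not J\'onsson.
\end{thm}
\begin{proof}
  Let $\cH$ have a constant for a sequence of long chains, and take the algebra
  of all operations on $\aleph_\omega$ definable in $\cH$. Call
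  $\langle x_n:n<\omega\rangle$ \emph{weakly free} if
  $x_n\notin\cl\{x_m:m>n\}$ for all $n$. A strictly descending sequence of
  subalgebras yields a weakly free sequence, so suppose that one exists.

  We first minimize, as in \cite{Koepke}. Recursively let $x_n$ be least such
  that $\langle x_0,\dots,x_n\rangle$ begins a weakly free sequence. The
  resulting sequence is weakly free. We claim that
  \begin{equation}\label{minimal}
    x_n\notin\cl(\{\alpha:\alpha<x_n\}\cup\{x_m:m>n\}).
  \end{equation}
  Otherwise $x_n=t(\vec\alpha,x_{n+1},\dots,x_m)$ for an operation $t$ and
  ordinals $\vec\alpha$ below $x_n$. The $<_\chi$-least such $\vec\alpha$ has
  its entries in $\cl\{x_n,\dots,x_m\}$. Some entry $\alpha$ lies outside
  $\cl\{x_l:l>m\}$, since $x_n\notin\cl\{x_l:l>n\}$. Then
  $\langle x_0,\dots,x_{n-1},\alpha,x_{m+1},x_{m+2},\dots\rangle$ is weakly
  free, contradicting the choice of $x_n$.

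  Natural numbers are definable, so each $x_n$ is infinite. Let
  $\rho_n=|x_n|^+$. The subalgebra in (\ref{minimal}) meets $\rho_n$ in an
  ordinal, which must be $x_n$. Hence
  \begin{equation}\label{tail}
    \cl\{x_m:m>n\}\cap\rho_n\sub x_n .
  \end{equation}
  In particular, if $m>n$ and $\rho_m=\rho_n$ then $x_m<x_n$. So each value
  $\rho_n$ occurs only finitely often. Passing to a subsequence, which
  preserves (\ref{tail}), we may assume that the $\rho_n$ increase strictly and
  that each carries one of our chains $\langle f^n_\beta\rangle$.

  Put $T_n=\cl\{x_m:m\ge n\}\cap\rho_n$. Let $\beta<\gamma$ be in
  $T_{n+1}\cup\{\aleph_\omega\}$. The least point from which $f^n_\beta$ stays
  below $f^n_\gamma$ belongs to $\cl\{x_m:m>n\}\cap\rho_n$, so it is below
  $x_n$ by (\ref{tail}). Therefore $\beta\mapsto f^n_\beta(x_n)$ is a strictly
  increasing map from $T_{n+1}\cup\{\aleph_\omega\}$ into $T_n$. So
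  $\otp(T_{n+1})<\otp(T_n)$ for all $n$, a contradiction.

  For the last sentence of the theorem, an infinite free set gives a strictly
  descending sequence of subalgebras. If $\aleph_\omega$ were J\'onsson, we
  would get such a sequence by repeatedly passing to proper subalgebras of size
  $\aleph_\omega$.
\end{proof}

Long chains can be added by a routine variant of Hechler forcing; compare
\cite{CS}.

\begin{lemma}\label{addchains}
  Let $k\ge2$ and assume $2^{\aleph_n}=\aleph_{n+1}$ for all $n\ge1$. Then
  there is an $\omega_k$-directed-closed forcing that preserves each $\omega_n$
  and adds a long chain at $\omega_n$ for every $n\ge k$.
\end{lemma}
\begin{proof}
  A condition of $\mathbb C_n$ is a triple $p=(a_p,\gamma_p,f_p)$, where
  $a_p\sub\aleph_\omega+1$ has size less than $\omega_n$, $\gamma_p<\omega_n$,
  and $f_p:a_p\times\gamma_p\to\omega_n$. Put $q\le p$ if $a_q\supseteq a_p$,
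  $\gamma_q\ge\gamma_p$, $f_q\supseteq f_p$, and $f_q(\cdot,x)$ is strictly
  increasing on $a_p$ whenever $\gamma_p\le x<\gamma_q$.

  Taking unions shows that $\mathbb C_n$ is $\omega_n$-directed-closed. Any
  $\beta$ can be added to $a_p$, with the value $0$ below $\gamma_p$. The
  height $\gamma_p$ can be raised at will, by using the values
  $\otp(a_p\cap\beta)$. So $\mathbb C_n$ adds a long chain. Two conditions of
  the same height that agree on their common domain are compatible.

  Force with the full support product of the $\mathbb C_n$ for $n\ge k$. It is
  $\omega_k$-directed-closed. For $n\ge k$ we have
  $\omega_n^{<\omega_n}=\omega_n$, so the $\Delta$-system lemma shows that
  $\prod_{k\le i\le n}\mathbb C_i$ is $\omega_{n+1}$-cc. The remaining factor
  is $\omega_{n+1}$-closed. By Easton's lemma $\omega_{n+1}$ is preserved.
\end{proof}

The hypothesis of Lemma~\ref{addchains} holds when $\MM$ is forced over a model
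of GCH. Since the forcing of the lemma preserves $\MM$, Theorem~\ref{freethm}
yields

\begin{corollary}
  Relative to a supercompact cardinal, $\MM$ is consistent with the existence
  of an algebra on $\aleph_\omega$ that has no infinite free subset.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BenNeria} O.~Ben-Neria, \emph{On singular stationarity I (mutual
  stationarity and ideal-based methods)}, Adv. Math. 356 (2019).

\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary
  embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CFM} J.~Cummings, M.~Foreman and M.~Magidor, \emph{Canonical structure
  in the universe of set theory: part two}, Ann. Pure Appl. Logic 142 (2006),
  55--75.

\bibitem{CS} J.~Cummings and S.~Shelah, \emph{Cardinal invariants above the
  continuum}, Ann. Pure Appl. Logic 75 (1995), 251--268.

\bibitem{Fernandes} G.~Fernandes, \emph{Singular J\'onsson cardinals from an
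  extendible cardinal}, arXiv:2612.45374.

\bibitem{FM} M.~Foreman and M.~Magidor, \emph{Mutually stationary sequences of
  sets and the non-saturation of the non-stationary ideal on
  $P_\kappa(\lambda)$}, Acta Math. 186 (2001), 271--300.

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's Maximum,
  saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. 127
  (1988), 1--47.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer,
  2003.

\bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, second edition,
  Springer, 2003.

\bibitem{Koepke} P.~Koepke, \emph{The consistency strength of the free-subset
  property for $\omega_\omega$}, J. Symbolic Logic 49 (1984), 1198--1204.

\bibitem{KW} P.~Koepke and P.~Welch, \emph{Global square and mutual
  stationarity at the $\aleph_n$}, Ann. Pure Appl. Logic 162 (2011), 787--806.

\bibitem{Koenig} B.~K\"onig, \emph{Forcing indestructibility of set-theoretic
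  axioms}, J. Symbolic Logic 72 (2007), 349--360.

\bibitem{KY} B.~K\"onig and Y.~Yoshinobu, \emph{Kurepa trees and Namba
  forcing}, J. Symbolic Logic 77 (2012), 1281--1290.

\bibitem{Larson} P.~Larson, \emph{Separating stationary reflection principles},
  J. Symbolic Logic 65 (2000), 247--258.

\bibitem{LiuShelah} K.~Liu and S.~Shelah, \emph{Cofinalities of elementary
  substructures of structures on $\aleph_\omega$}, Israel J. Math. 99 (1997),
  189--205.

\bibitem{Schindler} R.~Schindler, \emph{Mutual stationarity in the core model},
  Logic Colloquium '01, Lecture Notes in Logic 20, 2005, 386--401.

\bibitem{Shelah} S.~Shelah, \emph{Independence of strong partition relation for
  small cardinals, and the free-subset problem}, J. Symbolic Logic 45 (1980),
  505--509.

\end{thebibliography}

\end{document}
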